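\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cms}{{\bf cms}}
\newcommand{\cmms}{{\bf cmms}}
\newcommand{\obs}{{\bf obs}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cG}{{\cal G}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{frontmatter}

\title{Contraction Obstructions for Two Connected Searchers:\\
A Short Proof and a Corrected List}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We study the graphs that two searchers can clean in the mixed search
game while keeping the clean edges connected. Best, Gupta, Thilikos and Zoros
stated that this class, with or without monotonicity, has 177 contraction
obstructions. We give a short proof that the two versions have the same finite
obstruction set, and we determine this set. The number 177 turns out to be
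incorrect: there are exactly 218 obstructions. The proof replaces search
strategies by vertex orderings and reduces the characterisation to one lemma
about a single block. It uses no computer, and minimality is proved rather than
left to inspection.
\end{abstract}

\end{frontmatter}

\section{Introduction}

In the {\em mixed search game}~\cite{BS}, all edges of a graph start out
contaminated and a team of searchers has to clean them. A move places a searcher
on a vertex, removes a searcher, or slides a searcher along an edge. An edge
becomes clean when
\begin{itemize}
\item[{\bf A}:] both of its ends are occupied, or
\item[{\bf B}:] a searcher slides along it.
\end{itemize}
A clean edge is recontaminated as soon as a path free of searchers links it to a
contaminated edge. The aim is to make all edges clean at the same time.

\paragraph{Connected search numbers}
A search is {\em monotone} if no edge is ever recontaminated. It is {\em
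connected}~\cite{Bar} if at all times the clean edges form a connected subgraph.
A slide applies rule {\bf B} before rule {\bf A}, and connectivity is required
between the two as well.\footnote{This is the convention with which~\cite{BGTZ}
works: its Lemma~3 lists the sliding edge first and needs every prefix to be
connected. If connectivity were tested only after whole moves, two searchers
could clean a 4-cycle with a pendant edge at each vertex, which is an
obstruction both there and here.} For a connected graph $G$, let $\cms(G)$ be
the least number of searchers that can clean $G$ by a connected search. Define
$\cmms(G)$ in the same way for searches that are connected and monotone.

\paragraph{Obstructions}
For a parameter ${\bf p}$, let $\cG[{\bf p},k]$ be the class of connected graphs
with ${\bf p}(G)\le k$. Its {\em obstruction set} $\obs(\cG[{\bf p},k])$ consists
of the connected graphs outside the class all of whose proper contractions are
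inside it. Without the connectivity requirement one can work with minors, and
two searchers then have 36 forbidden minors~\cite{TUK}. Contraction is not a
well-quasi-order, so for connected search even finiteness needs a proof. The
main theorem of Best, Gupta, Thilikos and Zoros~\cite{BGTZ} states that
$\obs(\cG[\cms,2])$ and $\obs(\cG[\cmms,2])$ coincide and consist of 177 listed
graphs.

\paragraph{Our results}
We prove the following, where $\cD$ is the explicit set defined in
Subsection~\ref{sec:list}.

\begin{theorem}\label{main}
For a connected graph $G$, the following are equivalent: $\cms(G)\le2$;
$\cmms(G)\le2$; no contraction of $G$ belongs to $\cD$. Moreover,
$$\obs(\cG[\cms,2])=\obs(\cG[\cmms,2])=\cD,$$
and this set has exactly $218$ members.
\end{theorem}

Thus the equality and the finiteness asserted in~\cite{BGTZ} hold, but the count
given there does not. The main difference lies in a family of rooted graphs that
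cannot be searched towards their root. It has 12 members in~\cite{BGTZ} and 15
here, so gluing pairs gives 120 obstructions instead of 78. The other two glued
families have 35 and 21 members in both papers, and the remaining obstructions
number 43 there and 42 here. This comparison uses the counts and verbal
descriptions in~\cite{BGTZ}; we have not matched individual graphs with its
drawings. Our proof uses no result of that paper.

Several ideas do come from~\cite{BGTZ}: fans and the five minimal non-fans,
light and heavy cut-vertices, the role of faces bounded by one chord, and a
spine of blocks with two rooted families that force a direction along it. The
sweep of a block along two parallel paths is familiar from zero
forcing~\cite{Row}, whose link with mixed search is shown in~\cite{FMY}. Similar
chains of blocks describe the graphs of pathwidth two~\cite{BHLY,NRT}, and our
orderings are a variant of those used for vertex separation~\cite{Kin}.

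The proof is shorter than that of~\cite{BGTZ} for three reasons. First, vertex
orderings replace rooted edge expansions, and they show directly that
recontamination does not help two searchers. Second, most constraints on a block
follow from one observation about three disjoint arcs of a cycle, after which a
single lemma treats all blocks, wherever they lie on the spine. Third, the same
lemma, together with a count of vertices, proves that the glued obstructions are
minimal.

\section{Definitions and Preliminary Results}

Graphs are finite and simple, and the graphs to be searched are connected. A
{\em contraction} of $G$ is obtained by partitioning $V(G)$ into connected parts
and making two parts adjacent when some edge joins them. A {\em rooted graph} has
one distinguished vertex; in a contraction, the part containing it is the new
root. We write $X+v$ for $X\cup\{v\}$, and $\partial X$ for the set of vertices
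of $X$ with a neighbour outside $X$.

\subsection{Layouts}

Consider a linear ordering of a non-empty set $X\subseteq V(G)$, and regard the
vertices outside $X$ as coming after all those of $X$. A vertex {\em jumps over}
$v\in X$ if it precedes $v$ and has a neighbour after $v$. The ordering is a {\em
layout of $X$} if
\begin{itemize}
\item[(L1)] every vertex of $X$ but the first has an earlier neighbour, and
\item[(L2)] for each $v\in X$, at most one vertex jumps over $v$.
\end{itemize}
We then call $X$ {\em initial}. A layout of $G$ is a layout of $V(G)$. By (L1),
all prefixes of a layout are connected. By (L2) at the last vertex, an initial
set has $|\partial X|\le2$. A vertex $v\notin X$ with a neighbour in $X$ can be
appended to a layout of $X$ exactly when at most one vertex of $X$ has a
neighbour outside $X+v$.

\begin{lemma}\label{layout}
The following are equivalent: {\rm(i)} $\cms(G)\le2$; {\rm(ii)} $G$ has a
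layout; {\rm(iii)} $\cmms(G)\le2$.
\end{lemma}

\begin{proof}
Clearly (iii) implies (i), and we may assume that $G$ has an edge.

(ii)$\Rightarrow$(iii). We follow the layout so that the clean edges are those
inside the current prefix $X$ and the searchers stand on $\partial X$. Let $v$ be
the next vertex. If $|\partial X|=1$, place a searcher on $v$. Otherwise, by
(L2), some vertex of $\partial X$ has $v$ as its only neighbour outside $X$, and
we slide from it to $v$. All edges between $X$ and $v$ become clean. Then remove
any searcher that is not on $\partial(X+v)$.

(i)$\Rightarrow$(ii). Take a connected search with two searchers, counting each
application of rule {\bf A} as a separate step. Every step then cleans at most
one edge. Let $X$ be the set of ends of the clean edges. We show that $X$ is
always contained in an initial set; at the end this gives~(ii).

Recontamination can only start at a vertex that has just been vacated, so if it
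occurs during a slide, it reaches the sliding edge. Hence $X$ can gain a vertex
only in a step that cleans one edge and loses none. If $X$ was empty, it becomes
the pair of ends of an edge, which is initial. Otherwise, by connectivity, it
gains a single vertex $v$, which has a neighbour in $X$. A vertex of $X$ with a
neighbour outside $X+v$ is occupied both before and after the step, and $v$ is
occupied before or after it. So there is at most one such vertex.

Let $Y\supseteq X$ be initial; we may assume $v\notin Y$. Suppose that some
$x\in X$ has $v$ as its only neighbour outside $X$. Then $x\in\partial Y$ has no
neighbour outside $Y+v$. Since $|\partial Y|\le2$, the set $Y+v$ is initial.

If there is no such $x$, then $\partial X$ consists of a single vertex $x$, which
is adjacent to $v$. Restrict the layout of $Y$ to $X$. The vertices of
$X\setminus\{x\}$ have all their neighbours in $X$. If one of them precedes $x$,
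then the connected prefix before $x$ lies in $X$. So (L1) is preserved. Only $x$
could acquire a new jump, but its neighbour $v\notin Y$ already made it jump over
all later vertices of $Y$. So (L2) is preserved too. Thus $X$ is initial, and
since $|\partial X|=1$, so is $X+v$.
\end{proof}

We call $G$ {\em searchable} if it satisfies these conditions. From now on, all
searches are connected and monotone and use at most two searchers.

\begin{lemma}\label{closed}
Every contraction of a searchable graph is searchable.
\end{lemma}

\begin{proof}
Take a layout and order the parts by their first vertices. Then (L1) holds. Let a
part $P$ jump over a part $R$ by means of a neighbouring part $Q$, and let $r$ be
the first vertex of $R$. The connected set $P\cup Q$ has a vertex before $r$, and
all of $Q$ comes after $r$. So a vertex of $P$ jumps over $r$. This determines
$P$, which proves (L2).
\end{proof}

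\subsection{Branches and attachments}

A {\em branch at $v$} is the subgraph induced by $v$ and one component of $G-v$,
rooted at $v$. A branch $H$ at $v$ is a {\em fan} if $H-v$ is a path with an end
adjacent to $v$. Branches with at most three vertices are fans.

A {\em block} is a bridge or a maximal 2-connected subgraph. Fix a block $B$ and
a vertex $v$ of $B$. We write $H_v$ for the branch at $v$ that contains $B$. The
{\em attachment} $G_v$ is the component of $G-E(B)$ containing $v$, rooted at
$v$. If $G_v$ has an edge, then $v$ is a {\em mark} of $B$. A mark is {\em light}
if $G_v$ is a path starting at $v$, and {\em heavy} otherwise.

A {\em hair} at $v$ is a pendant edge at $v$. A {\em weight} at $v$ is either two
hairs at $v$ or a triangle that meets the rest of the graph only in $v$. Every
attachment contracts to its root, and the attachment of a mark contracts to a
hair. The attachment of a heavy mark contracts to a weight, since it contains a
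cycle or is a tree with two leaves other than its root.

\subsection{Polygons}

We use two classical facts~\cite{CH,Sys}. A graph is outerplanar if and only if
it has no $K_4$ or $K_{2,3}$ minor. Every block of an outerplanar graph, other
than a bridge, is a {\em polygon}: it has a unique Hamiltonian cycle, the {\em
rim}, and its other edges, the {\em chords}, are pairwise non-crossing. The edges
of the rim are {\em sides}, and the ends of a side are {\em consecutive}.

An {\em ear} is an inclusion-minimal path of the rim whose ends are joined by a
chord. Each of the two rim paths between the ends of a chord contains an ear.
Distinct ears have no common side, and a side with both ends on an ear belongs to
that ear. A {\em tip} is a vertex whose two rim neighbours are joined by a chord.

\section{The Obstructions for Two Searchers}

\subsection{The list}\label{sec:list}

We label squares $pqrx$, pentagons $uapqb$ and hexagons $xaybzc$, in cyclic
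order. A {\em house} is a pentagon with the chord $ab$, so that $u$ is a tip. A
pentagon is {\em split} if it has both chords $up$ and $uq$. Each row of
Table~\ref{tab} describes the graphs formed by a {\em main polygon} with the
stated hairs and weights. Unless the row says otherwise, all sets of non-crossing
chords and both kinds of weight are allowed.

\begin{table}[ht]
\centering\small
\begin{tabular}{c|p{4.1cm}|p{4.2cm}|c|c}
 & main polygon & attachments & root & number\\ \hline
$\cD_2$ & hexagon, with at most one chord if none of $x,y,z$ is a tip
 & a hair at each of $x,y,z$ that is not a tip & & 10\\
$\cD_3$ & split pentagon & hairs at $u,p,q$ & & 1\\
$\cD_4$ & square & a hair at every vertex & & 2\\
$\cD_5$ & triangle & a weight at every vertex & & 4\\
$\cD_6$ & pentagon, not split & weights at $p,q$, and a hair at $u$ unless it is
 a tip & & 22\\ \hline
$\cB_1$ & square & hair at $p$, weight at $q$ & $r$ & 6\\
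$\cB_2$ & pentagon, not split & hairs at $p,q$ & $u$ & 6\\
$\cB_3$ & house & hairs at $p,q$ & $b$ & 3\\ \hline
$\cC_1$ & square & hairs at $p,r$ & $q$ & 3\\
$\cC_2$ & house & hair at $q$ & $p$ & 3
\end{tabular}
\caption{The families built on one polygon.}\label{tab}
\end{table}

Put $\cB=\cB_1\cup\cB_2\cup\cB_3$ and $\cC=\cC_1\cup\cC_2$. Members of $\cB$ have
seven vertices and members of $\cC$ have six. Let $\cA$ consist of the five
graphs $H$ with root $v$ in which $H-v$ is
\begin{itemize}
\item a path on three vertices, with only the middle one adjacent to $v$;
\item a triangle, with one or two of its vertices adjacent to $v$; or
\item a claw $K_{1,3}$, with exactly two leaves, and possibly the centre,
adjacent to $v$.
\end{itemize}
No member of $\cA\cup\cB\cup\cC$ is a fan: each has a cycle or a claw avoiding
the root, or two leaves not adjacent to the root.

Finally, $\cD=\cD_1\cup\dots\cup\cD_9$, where the remaining families are as
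follows. In the last three, repetitions are allowed.
\begin{description}
\item[$\cD_1$:] $K_4$, $K_{2,3}$, and the graph $K_{2,3}^+$ obtained from
$K_{2,3}$ by joining its two vertices of degree three.
\item[$\cD_7$:] three members of $\cA$ with their roots identified.
\item[$\cD_8$:] two members of $\cB$ with their roots identified.
\item[$\cD_9$:] two members of $\cC$ with their roots identified.
\end{description}

Let us count these graphs. An isomorphism of polygons is a rotation or a
reflection of the rim. Up to symmetry, the chord sets in $\cD_2$ with no, one,
two and three tips among $x,y,z$ are, respectively,
\begin{gather*}
\emptyset,\ \{xy\},\ \{xb\};\qquad
\{ab\},\ \{ab,xz\},\ \{ab,az\},\ \{ab,az,xz\};\\
\{ab,bc\},\ \{ab,bc,xb\};\qquad \{ab,bc,ca\}.
\end{gather*}
Up to the reflection fixing $u$, a pentagon that is not split has one of the
chord sets
$$\emptyset,\ \{ab\},\ \{up\},\ \{aq\},\ \{up,bp\},\ \{ab,aq\},$$
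and only the first two are symmetric. Hence $|\cB_2|=6$ and
$|\cD_6|=2\cdot3+4\cdot4=22$. A labelled square has three chord sets, and so has
a labelled house. This gives the other entries of the table, so $|\cB|=15$ and
$|\cC|=6$.

In a graph of $\cD_7\cup\cD_8\cup\cD_9$, the identified root is the only vertex
with more than one branch that is not a fan, so the graph determines its pieces.
The other members of $\cD$ have no such vertex. Therefore
$$|\cD|=(3+10+1+2+4+22)+\binom{7}{3}+\binom{16}{2}+\binom{7}{2}
=42+35+120+21=218.$$

\subsection{Plan of the proof}

Call a connected graph {\em $\cD$-free} if none of its contractions, including
the graph itself, belongs to $\cD$. Theorem~\ref{main} rests on three statements.

\begin{lemma}\label{lower}
No member of $\cD$ is searchable.
\end{lemma}

\begin{lemma}\label{upper}
Every $\cD$-free graph is searchable.
\end{lemma}

\begin{lemma}\label{minimal}
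Every proper contraction of a member of $\cD$ is searchable.
\end{lemma}

They are proved in Subsections~\ref{sec:lower}, \ref{sec:spine}
and~\ref{sec:minimal}.

\subsection{Fans}

\begin{lemma}\label{fans}
\begin{enumerate}
\item While one searcher stays on the root of a fan, the other can clean the fan.
\item In a layout of $G$, among the branches at $v$ whose other vertices all come
after $v$, at most one is not a fan.
\item An outerplanar branch that is not a fan contracts to a member of $\cA$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The second searcher starts at an end of the path adjacent to the root and
slides to the other end.

2. Among these branches, let $H'$ contain the latest vertex and let $H$ be any
other. Each vertex of $H-v$ is jumped over by a vertex of $H'$, and hence by no
vertex of $H-v$. So the connected graph $H-v$ is a path, laid out in its natural
order. By (L1), its first vertex is adjacent to $v$.

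3. Let $v$ be the root and $K$ the rest of the branch. If $K$ has a cycle,
contract $K$ to a triangle. As there is no $K_4$ minor, $v$ is adjacent to one or
two of its vertices. Now let $K$ be a tree. If two of its leaves are not adjacent
to $v$, contract the rest of $K$ to one vertex. Otherwise $K$ is not a path,
since the branch is not a fan. As there is no $K_{2,3}$ minor, at most two leaves
are adjacent to $v$. So $K$ has three leaves, exactly two of them adjacent to
$v$, and we contract its other vertices to one.
\end{proof}

\subsection{The listed graphs need three searchers}\label{sec:lower}

By (L2) at the next vertex, every layout of a graph has the following property.
\begin{equation}
\text{No prefix contains two vertices that each have two neighbours outside it.}
\tag{$*$}
\end{equation}

\begin{lemma}\label{polygon}
Let a polygon $B$ be a block of a graph with a layout, and let $s$ be the first
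vertex of $B$. There are sides $e\ni s$ and $f$ such that
\begin{enumerate}
\item[\rm(a)] every mark other than $s$ lies in $f$;
\item[\rm(b)] every tip lies in $e\cup f$;
\item[\rm(c)] at most one vertex of $B$ other than $s$ has two neighbours
outside $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s=b_1,\dots,b_n$ be the vertices of $B$ in the order of the layout. Since
prefixes are connected, the layout starts in $G_s$, and each $b_i$ with $i\ge2$
precedes the rest of its attachment. By $(*)$, $e=b_1b_2$ is a side.

Suppose that $b_1,\dots,b_i$ are the vertices of a rim path, where $2\le i<n$.
Each end of this path has a rim neighbour outside it. By (L2), the vertex that
follows $b_i$ in the layout is one of these neighbours. So it is $b_{i+1}$, and
it extends the path at an end $w$. If $i+1<n$, the other end jumps over
$b_{i+1}$. Then $w$ has no neighbour after $b_{i+1}$, and in particular $b_{i+1}$
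is not a tip.

By induction, $b_2,\dots,b_n$ follow one another in the layout without
interruption, and every tip is $b_1$, $b_2$ or $b_n$. Also, among
$b_1,\dots,b_{n-1}$ only the two rim neighbours of $b_n$ can have a neighbour
after $b_n$. The neighbours outside $B$ of $b_2,\dots,b_n$ all come after $b_n$,
so (c) follows from $(*)$. A mark other than $s$ and $b_n$ jumps over $b_n$, so
there is at most one, and it is consecutive to $b_n$. Hence some side $f\ni b_n$
satisfies (a) and~(b).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lower}]
Suppose that $G\in\cD$ has a layout. The graph $K_4$ violates $(*)$. In $K_{2,3}$
or $K_{2,3}^+$, let $\{x,y\}$ be the part of size two. By (L1) we may assume that
$x$ is among the first two vertices. If $y$ is among the first three, then $x$
and $y$ both jump over the fourth vertex. If not, the first two vertices both
jump over the third.

For $\cD_2,\dots,\cD_6$, apply Lemma~\ref{polygon} to the main polygon. All its
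marks and tips lie in $e\cup f$. This is impossible in $\cD_2$, where $x,y,z$ are
pairwise non-consecutive, and in $\cD_3$, where all five vertices are marks or
tips. The family $\cD_4$ violates (a), and $\cD_5$ violates (c). In $\cD_6$, (c)
forces $s$ to be $p$ or $q$. The other of the two lies in $f$, so
$u\notin e\cup f$, a contradiction.

In $\cD_7$, at least two of the three branches come after the root, contrary to
Lemma~\ref{fans}.2.

In $\cD_9$, the root is the first vertex of at least one main polygon. Apply
Lemma~\ref{polygon} to that polygon. For $\cC_1$, the side $f$ would contain $p$
and $r$. For $\cC_2$ we get $p\in e$ and $q\in f$, so the tip $u$ is missed.

In $\cD_8$, Lemma~\ref{fans}.2 shows that the layout does not start at the root.
So in one main polygon the root is a mark other than $s$, and it has two
neighbours outside that polygon. For $\cB_1$, (c) gives $s=q$, so $f$ would
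contain $p$ and $r$. For $\cB_2$, the side $f$ would contain $u$ and one of
$p,q$. For $\cB_3$, it contains $b$ and one of $p,q$. Then $f=qb$ and $s=p$, and
the tip $u$ is missed.
\end{proof}

\subsection{The structure of a block}

In a polygon with exactly two ears, we call them $I$ and $J$. In a chordless
polygon, we let both $I$ and $J$ be the whole rim. A vertex {\em faces} another
vertex, or a side, if one of the two lies on $I$ and the other on $J$.

\begin{lemma}\label{structure}
A $\cD$-free graph $G$ is outerplanar, and each block $B$ of $G$ that is a
polygon has the following properties.
\begin{enumerate}
\item There are at most three marks, and at most two are heavy.
\item If $B$ has a chord, then it has exactly two ears, and every mark lies on an
ear.
\item Two marks missed by the same ear are consecutive. Among any three marks,
two are consecutive.
\item If $p,q$ are consecutive heavy marks, then no ear misses both of them, and
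every other mark is consecutive to one of them.
\item If $w,p,q$ are distinct marks and $pq$ is a side that $w$ does not face,
then some ear misses $w$ and one of $p,q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $G$ is connected, a $K_4$ or $K_{2,3}$ minor extends to a contraction on
the same number of vertices. If this contraction is not in $\cD_1$, it consists
of $K_{2,3}$ and further edges, one of them inside the part of size three. It
then contracts to $K_4$. So $G$ is outerplanar.

Below, whenever we contract $B$ to a smaller polygon, we also contract each
attachment to its root, to a hair or to a weight, as the target graph requires.

1. Otherwise, contracting sides gives a member of $\cD_4$ or $\cD_5$.

2 and 3. An {\em arc} is an ear, or the path formed by the two sides at a mark. A
polygon with a chord has at least two ears. So if either statement fails, there
are three arcs no two of which share a side. Contract their interiors to vertices
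$x,y,z$, and contract each of the three remaining stretches of the rim to one
vertex. We obtain a hexagon $xaybzc$ in which each of $x,y,z$ is a tip or a mark.
This yields a member of $\cD_2$, unless none of $x,y,z$ is a tip and there are at
least two chords. In that case all chords are among $xy,yz,zx$ and the three long
diagonals, and the long diagonals cross each other. By symmetry, the chords
include $xy$ and one of $xz,xb$. Contracting $bz$ now gives $\cD_3$.

4. Otherwise some arc avoids the three sides that meet $\{p,q\}$. Contracting its
interior to a vertex $u$, and then further sides, gives a pentagon $uapqb$ in
which $u$ is a tip or a mark. This yields $\cD_3$ if the pentagon is split, and a
member of $\cD_6$ if it is not.

5. Here $B$ has a chord. If $w$ lies on only one ear, say $J$, then $pq$ is not a
side of $I$, so $I$ misses $p$ or $q$. If $w$ lies on both ears, it is a common
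end of them, and $pq$ belongs to neither. By~2, $p$ and $q$ are then the other
ends of the two ears. Contracting the interiors of the ears gives $\cD_3$.
\end{proof}

\subsection{The direction of a block}

Two distinct sides $e,f$ of a polygon are {\em opposite} if every chord joins the
two paths left of the rim when $e$ and $f$ are deleted. If there are exactly two
ears, every chord separates them, so each side of $I$ is opposite to each side of
$J$.

A {\em passage} of a block $B$ is an ordered pair $(s,t)$ of distinct vertices
such that either $B$ is the bridge $st$, or $B$ is a polygon with opposite sides
$e\ni s$ and $f\ni t$ for which every mark other than $s,t$ is light and lies in
$f$. In particular, every heavy mark is $s$ or $t$.

\begin{lemma}\label{sweep}
Let $(s,t)$ be a passage of $B$. Suppose that the clean edges are those of $G_s$
and that a lone searcher stands on $s$. Then the search can be continued until
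the clean edges are those outside $G_t$ and a lone searcher stands on $t$.
\end{lemma}

\begin{proof}
For a bridge, slide from $s$ to $t$. For a polygon, place the second searcher on
the other end of $e$. The searchers now stand at the starts of two induced paths
that cover $V(B)$ and finish at the ends of $f$. They will advance along these
paths.

Until both have finished, some unfinished searcher has no unvisited neighbour on
the other path. This is clear if one of them has finished, and otherwise a
failure would give two crossing chords. That searcher is on $s$ or on a vertex
that is not a mark, so it can slide forward without recontamination.

When both are on $f$, all of $B$ is clean. The searcher that is not on $t$ slides
along the path attached at its vertex, if there is a contaminated one, and is
then removed.
\end{proof}

The next lemma is the core of the proof.

\begin{lemma}\label{direction}
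Every block $B$ of a $\cD$-free graph has a passage $(s,t)$ such that either
\begin{enumerate}
\item[\rm(a)] $(t,s)$ is also a passage, or
\item[\rm(b)] $H_t$ contracts to a member of $\cC$ and, if $s$ is a mark, $H_s$
contracts to a member of $\cB$.
\end{enumerate}
\end{lemma}

\begin{proof}
Numbers in parentheses refer to the items of Lemma~\ref{structure}. If $B$ is a
bridge or a triangle, then (a) holds for any two vertices that include all heavy
marks, and such vertices exist by~(1). So let $B$ have at least four vertices.

If two distinct vertices face each other and there is no other mark, they satisfy
(a). By (2), this covers blocks with at most one mark. In the remaining cases we
use the following rule: if $s$ faces a side $th$ not containing $s$, the vertex
$h$ is a light mark, and all marks lie in $\{s,t,h\}$, then $(s,t)$ is a passage.
By (1) and (3), three cases remain.

\medskip\noindent{\em Case 1: there are exactly two marks $p,q$, and they do not
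face each other.}
By (2), one ear, say $I$, misses both, and both lie on $J$. By (3), $pq$ is a
side of $J$, and by (4) we may assume that $q$ is light. An inner vertex $s$ of
$I$ is not a mark, and $(s,p)$ is a passage. Contracting sides turns $B$ into a
house whose tip $u$ is the interior of $I$. So $H_p$ contracts to a member of
$\cC_2$.

\medskip\noindent{\em Case 2: there are three marks $u,p,q$, and only $p,q$ are
consecutive.}
By (5) and (3), $u$ faces $pq$. By (4) we may assume that $q$ is light, so
$(u,p)$ is a passage. Contract sides to obtain a pentagon $uapqb$. It is not
split, as $\cD_3$ is excluded, so $H_u$ contracts to a member of $\cB_2$.
Contracting $ua$ as well leaves a square in which $p$ lies between two marks. So
$H_p$ contracts to a member of $\cC_1$.

\medskip\noindent{\em Case 3: there are three marks, forming a rim path $pqr$.}
Note that $p$ and $r$ are not consecutive. Suppose that $p$ does not face $qr$.
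By (5) and (3), some ear misses $p$ and $q$ and contains $r$. By (2), $pq$ is a
side of the other ear, so $r$ faces $pq$. By symmetry, we may therefore assume
that $r$ faces $pq$ and that
\begin{center}
(i) $p$ faces $qr$,\qquad or\qquad
(ii) some ear misses $p$ and $q$ and ends at $r$.
\end{center}

Suppose that $q$ is heavy. We may assume that $p$ is light: in (i) by (1) and
symmetry, and in (ii) by (4). Then $(r,q)$ is a passage. Contracting the rest of
the rim to a vertex $x$ shows that $H_r$ contracts to a member of $\cB_1$ and
$H_q$ to a member of $\cC_1$.

Suppose that $q$ is light. Then $(r,p)$ is a passage, and in (i) so is $(p,r)$.
In (ii), contracting sides turns $B$ into a house $uapqb$ with $b=r$. So $H_r$
contracts to a member of $\cB_3$ and $H_p$ to a member of $\cC_2$.
\end{proof}

\subsection{The spine}\label{sec:spine}

\begin{proof}[Proof of Lemma~\ref{upper}]
Let $G$ be $\cD$-free, with at least one edge. Choose a minimal non-empty
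connected union $K$ of blocks such that every branch at a vertex of $K$ that
contains no edge of $K$ is a fan. Such a $K$ exists, since $G$ itself qualifies.

Suppose that $K$ has several blocks. Let $L$ be an end-block of $K$, containing
the single cut-vertex $v$ of $K$. The branch of $G$ at $v$ that contains $L$ is
not a fan, since otherwise $L$ could be dropped from $K$. If $K$ had three
end-blocks, we could contract these three branches to members of $\cA$ by
Lemma~\ref{fans}.3, and the rest of $G$ to their common root. This would give a
member of $\cD_7$.

Hence $K$ is a chain of blocks $B_1,\dots,B_m$, where $B_i$ and $B_{i+1}$ meet in
a vertex $v_i$, and the $v_i$ are distinct. Each $v_i$ is a heavy mark of both
$B_i$ and $B_{i+1}$. Indeed, the attachment in question contains the non-fan
branch found above for $B_m$ or $B_1$, so it is not a path starting at $v_i$.

For each $B_i$, take a passage given by Lemma~\ref{direction}. It includes all
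heavy marks, so for $m\ge2$ it points either forwards or backwards along the
chain. Suppose that two blocks $B_i,B_j$ with $i<j$ both satisfy (b) and point in
different directions. Then their passages end at $v_i$ and $v_{j-1}$
respectively, or they start at these two vertices. So the branch at $v_i$
containing $B_i$ and the branch at $v_{j-1}$ containing $B_j$ both contract to
members of $\cC$, or both to members of $\cB$. Contracting everything between
them gives a member of $\cD_9$ or $\cD_8$, a contradiction.

All blocks that satisfy (b) thus point the same way, and the others can be
traversed in either direction. After reversing the chain if necessary, each $B_i$
has a passage $(v_{i-1},v_i)$, for suitable $v_0$ and $v_m$. Start at $v_0$ and
clean the fans there by Lemma~\ref{fans}.1. Then, for $i=1,\dots,m$, cross $B_i$
by Lemma~\ref{sweep} and clean the branches at $v_i$ that contain no edge of $K$,
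which are fans. This cleans $G$.
\end{proof}

\subsection{Minimality}\label{sec:minimal}

We first record the numbers of vertices. The graphs in $\cD_2$ have 6 to 9, with
9 exactly when none of $x,y,z$ is a tip. Those in $\cD_3\cup\cD_4$ have 8, and
those in $\cD_5$ have 9. A graph in $\cD_6$ has 9 if $u$ is a tip, and 10
otherwise. The graphs in $\cD_7\cup\cD_8\cup\cD_9$ have at least 10.

Let $H$ be a union of branches at a vertex $v$ of some graph. We say that $H$ can
be {\em cleaned first} if some search cleans exactly its edges and ends with a
lone searcher on $v$. It can be {\em cleaned last} if the search can be completed
from the position in which exactly the edges outside $H$ are clean and a lone
searcher stands on $v$.

\begin{lemma}\label{small}
Let $H$ be outerplanar and have no 6-cycle. If $H$ has at most six vertices, it
can be cleaned first. If it has at most five, it can also be cleaned last.
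\end{lemma}

\begin{proof}
We use induction on the number of vertices. At most one branch of $H$ at $v$ is
not a fan, since two would need seven vertices. Fans can be cleaned whenever a
lone searcher is on $v$. So we may assume that $H$ is a single branch. Let $B$ be
its block containing $v$.

Add two hairs to $H$ at $v$. The result is outerplanar, has at most eight
vertices and no 6-cycle, and is not in $\cD_3\cup\cD_4$. Hence it is $\cD$-free.
Apply Lemma~\ref{direction} to $B$ in this graph. The mark $v$ is heavy, so it is
$s$ or $t$. Under (b), $v=s$ would force $H$ to have at least seven vertices, and
$v=t$ at least six. So $B$ has a passage $(w,v)$, and if $H$ has at most five
vertices, it also has the passage $(v,w)$. These remain passages in the original
graph. By induction, $G_w$ can be cleaned first or last as required, and
Lemma~\ref{sweep} does the rest.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{minimal}]
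We treat the glued families first. By Lemma~\ref{closed}, it suffices to contract
a single edge, which lies in one of the rooted pieces.

\medskip\noindent{\em The family $\cD_7$.}
The contracted piece becomes a union of fans. Indeed, either it now has three
vertices, or its claw has become three isolated vertices or a path with an end
adjacent to the root. By Lemma~\ref{small}, one of the other two pieces can be
cleaned first and the other last. We clean the fans in between.

\medskip\noindent{\em The family $\cD_9$.}
The intact piece has six vertices and the contracted one has five. By
Lemma~\ref{small}, we can clean the former first and the latter last.

\medskip\noindent{\em The family $\cD_8$.}
The contracted piece has six vertices and can be cleaned first. The main polygon
of the intact piece has a passage starting at the root, with $f=pq$. For $\cB_1$,
take $(r,q)$ and $e=rx$. For $\cB_2$, reflect so that $uq$ is not a chord, and
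take $(u,p)$ and $e=ua$. For $\cB_3$, take $(b,p)$ and $e=bu$. After this
passage, only fans at its end remain.

\medskip\noindent{\em The families $\cD_1,\dots,\cD_6$.}
By Lemma~\ref{upper}, it suffices to show that no graph $G$ in these families has
a proper contraction $G'\in\cD$. For $\cD_1$, the only candidate is $G'=K_4$ with
$G=K_{2,3}$ or $K_{2,3}^+$. But deleting one vertex makes these two graphs
acyclic, so they have no $K_4$ minor.

Otherwise $G'$ is outerplanar with at most nine vertices, so both graphs lie in
$\cD_2\cup\dots\cup\cD_6$. Let their main polygons have $n$ and $n'$ vertices.
Contraction does not lengthen the longest cycle, so $n'\le n$.

Suppose that $n'=n$. The numbers of vertices show that $n\ge5$. Only attachments
have been contracted, so the chords are unchanged.
\begin{itemize}
\item Let $n=5$. Then $G\in\cD_6$, by the numbers of vertices. If $G'\in\cD_3$,
its marks are $u,p,q$, and the pentagon of $G$ would be split. If $G'\in\cD_6$,
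it retains both weights, and the chords decide whether $u$ has a hair. So $G'=G$.
\item Let $n=6$. If $G'$ retains a hair, then $\{x,y,z\}$ is the same triple in
both graphs, and the chords determine the hairs. So $G'=G$. If $G'$ has no hair,
its chords form a triangle. Since $\cD_2$ forbids the chord set $\{xy,yz,zx\}$ in
$G$, they are $ab,bc,ca$, and again $G'=G$.
\end{itemize}

Suppose that $n'<n$. Then $G'$ has at least eight vertices, so $G$ is either a
nine-vertex member of $\cD_2$ or a member of $\cD_6$.
\begin{itemize}
\item In the first case, $G'\in\cD_3\cup\cD_4$ arises by contracting one edge.
The graph $G$ has at most ten edges and the graph in $\cD_3$ has ten, so
$G'\in\cD_4$. A fourth leaf arises only by contracting a chord between two of
$x,y,z$. This puts three leaves on one vertex, which does not occur in $\cD_4$.
\item In the second case, $G'\in\cD_4\cup\cD_5$. A square arises from the
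pentagon by contracting one side, so it has at most three marks. Thus
$G'\in\cD_5$. Then $G$ has ten vertices, $ab$ is not a chord, and just one edge
is contracted. This edge is a chord, because $G'$ has no 4-cycle. The triangle
left of the pentagon contains $a$ or $b$ as a vertex that is not a mark, and a
triangle of a weight has only one mark. So $G'\notin\cD_5$, a
contradiction.\qedhere
\end{itemize}
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{layout}, both $\cG[\cms,2]$ and $\cG[\cmms,2]$ are the class of
searchable graphs. By Lemmata~\ref{closed}, \ref{lower} and~\ref{upper}, this is
the class of $\cD$-free graphs. An obstruction therefore contracts to a member of
$\cD$, and by minimality it equals that member. Conversely, every member of $\cD$
is an obstruction by Lemmata~\ref{lower} and~\ref{minimal}. We showed in
Subsection~\ref{sec:list} that $|\cD|=218$.
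\end{proof}

\begin{thebibliography}{11}

\bibitem{BHLY} J.~Bar\'at, P.~Hajnal, Y.~Lin, A.~Yang, On the structure of graphs
with path-width at most two, arXiv:0910.4889.

\bibitem{Bar} L.~Barri\`ere, P.~Flocchini, F.~V. Fomin, P.~Fraigniaud, N.~Nisse,
N.~Santoro, D.~M. Thilikos, Connected graph searching, Inform. and Comput. 219
(2012) 1--16.

\bibitem{BGTZ} M.~J. Best, A.~Gupta, D.~M. Thilikos, D.~Zoros, Contraction
obstructions for connected graph searching, Discrete Appl. Math. 209 (2016)
27--47. Our references are to the version arXiv:1410.8756.

\bibitem{BS} D.~Bienstock, P.~Seymour, Monotonicity in graph searching,
J. Algorithms 12 (1991) 239--245.

\bibitem{CH} G.~Chartrand, F.~Harary, Planar permutation graphs, Ann. Inst. H.
Poincar\'e Sect. B 3 (1967) 433--438.

\bibitem{FMY} S.~Fallat, K.~Meagher, B.~Yang, On the complexity of the positive
semidefinite zero forcing number, arXiv:1407.7017.

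\bibitem{Kin} N.~G. Kinnersley, The vertex separation number of a graph equals
its path-width, Inform. Process. Lett. 42 (1992) 345--350.

\bibitem{NRT} M.~Noy, J.~Ru\'e, D.~M. Thilikos, Structure and enumeration of
graphs of pathwidth at most two, arXiv:2612.42437.

\bibitem{Row} D.~D. Row, A technique for computing the zero forcing number of a
graph with a cut-vertex, Linear Algebra Appl. 436 (2012) 4423--4432.

\bibitem{Sys} M.~M. Sys{\l}o, Characterizations of outerplanar graphs, Discrete
Math. 26 (1979) 47--53.

\bibitem{TUK} A.~Takahashi, S.~Ueno, Y.~Kajitani, Minimal forbidden minors for
the family of graphs with proper-path-width at most two, IEICE Trans.
Fundamentals E78-A (1995) 1828--1839.

\end{thebibliography}

\end{document}
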